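\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\PSL}{\operatorname{PSL}(2,\mathbb C)}
\newcommand{\rs}{\hat{\mathbb C}}
\newcommand{\h}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathscr P}
\newcommand{\PML}{\mathscr{PML}}
\newcommand{\GL}{\mathscr{GL}}
\newcommand{\mT}{\mathcal T}
\newcommand{\ep}{\epsilon}
\newcommand{\td}{\tilde}

\begin{document}

\title{A short proof of the local $2\pi$-grafting theorem}
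\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider two complex projective structures with the same holonomy on a closed surface of genus at least two. Baba proved that they are related by $2\pi$-grafting if their Thurston laminations cross only at small angles, which answers a question of Gallo, Kapovich and Marden locally. We give a short proof. The two long steps of the original argument are replaced by a one-sided distance estimate and by an elementary lemma on products of rotations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a closed oriented surface $S$ of genus $g\ge 2$, with universal cover $\td S$. A \emph{(complex) projective structure} on $S$ is given by an orientation-preserving local homeomorphism $f\colon\td S\to\rs$, the \emph{developing map}, which is equivariant under a homomorphism $\rho\colon\pi_1(S)\to\PSL$, the \emph{holonomy}. Structures are taken up to isotopy of $S$ and M\"obius transformations of $\rs$. We write $\PP_\rho$ for the set of those with holonomy $\rho$.

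One can move within $\PP_\rho$ by \emph{$2\pi$-grafting}, which cuts the surface along a suitable loop and glues in a projective cylinder (\S\ref{s:grafting}). A system $W$ of disjoint loops with weights in $2\pi\Z_{\ge0}$ is a \emph{weighted multiloop}, and $\Gr_W$ denotes the operation of grafting $k$ times along each loop of weight $2\pi k$.

\begin{question}[{Gallo, Kapovich and Marden \cite[Problem 12.1.2]{GKM}}]
Are any two structures in $\PP_\rho$ joined by a chain of graftings and inverse graftings?
\end{question}

Baba gave a local answer for arbitrary $\rho$ in \cite{Ba1}, and used it in \cite{Ba2} to answer the question affirmatively for purely loxodromic $\rho$. Our purpose is to give a short proof of the local answer, Theorem B below, together with its companions, Theorems A and C. All three statements are Baba's and we keep his lettering. Their proofs below use no result of \cite{Ba1,Ba2}.

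\subsection{Fuchsian holonomy}
Goldman \cite{Go} showed that if $\rho$ is fuchsian, then every structure in $\PP_\rho$ is a grafting of the hyperbolic one. By work of Ito \cite{It}, any two such structures have a common grafting. Parts (i) and (ii) of Theorem B are the local analogues of these two facts.

\subsection{Thurston coordinates and traintracks}
Thurston parametrized projective structures by pairs consisting of a hyperbolic structure $\tau$ and a measured lamination $L$ (\S\ref{s:thurston}); we write $C\cong(\tau,L)$. Reducing the weight of every closed leaf modulo $2\pi$ gives
\[
L=L_0+M,
\]
where $M$ is a weighted multiloop and the closed leaves of $L_0$ have weight less than $2\pi$. The \emph{reduced structure} $C_0\cong(\tau,L_0)$ satisfies $C=\Gr_M(C_0)$.

Laminations carried by one traintrack are added, subtracted and compared through their weights on its branches. They are \emph{$\ep$-close} if the weights differ by less than $\ep$ on every branch. A traintrack on a projective surface is \emph{admissible} if each branch develops across an annulus bounded by round circles; one can graft along the multiloops that it carries. Precise definitions are in \S\ref{s:strips}.

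\subsection{The local theorem in $\PML$}
Let $\PML$ be the space of projective classes $[L]$ of nonempty measured laminations.

\begin{thmA}
Let $C\cong(\tau,L)\in\PP_\rho$ with $L\ne\emptyset$, and let $\ep>0$. Then $[L]$ has a neighborhood $U$ in $\PML$ such that every $C'\cong(\tau',L')\in\PP_\rho$ with $[L']\in U$ satisfies one of the following.
\begin{itemize}
\item[(i)] $[L']=[L]$, the difference $L-L'$ is a weighted multiloop, and $C=\Gr_{L-L'}(C')$.
\item[(ii)] Some admissible traintrack on $C$ carries $L$, $L'$ and a weighted multiloop $W$, such that $W$ is $\ep$-close to $L'-L$ and $C'=\Gr_W(C)$.
\end{itemize}
\end{thmA}

\subsection{The local theorem in $\GL$}
For $\lambda,\nu$ in the space $\GL$ of geodesic laminations, let $\angle_\tau(\lambda,\nu)\in[0,\pi/2]$ be the supremum of the angles at which their leaves cross on $\tau$. It is zero if no leaves cross. The main theorem is the following.

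\begin{thmB}
Let $C\cong(\tau,L)\in\PP_\rho$ and $\ep>0$. There is $\delta>0$ with the following property. If $C'\cong(\tau',L')\in\PP_\rho$ and $\angle_\tau(L,L')<\delta$, then some traintrack $T$ on $S$ carrying both $L$ and $L'$ is isotopic to admissible traintracks $\mT_0,\mT,\mT'$ on $C_0,C,C'$ for which
\begin{itemize}
\item[(i)] $C'=\Gr_{M'}(C_0)$, where $M'$ is a weighted multiloop carried by $\mT_0$ and $\ep$-close to $L'-L_0$;
\item[(ii)] $\Gr_{\hat M}(C)=\Gr_{\hat M'}(C')$ for all weighted multiloops $\hat M$ carried by $\mT$ and $\hat M'$ carried by $\mT'$ with $\hat M+M=\hat M'+M'$.
\end{itemize}
\end{thmB}

When $L=\emptyset$, the hypothesis holds for every $C'$, and (i) gives Goldman's theorem. The dependence of $\delta$ on $C$ is discussed in \S\ref{s:uniform}.

The detailed version \cite[Theorem 8.1]{Ba1} adds that the three traintracks carry the canonical laminations and collapse to nearly straight traintracks whose branch lengths are bounded below. This description is given by Proposition~\ref{p:tracks}, in which $T$ may be any sufficiently thin traintrack. We measure straightness by the $C^1$-distance from a geodesic, whereas \cite{Ba1} compares branches with Euclidean rectangles, and we do not try to make the lower bound on lengths large. Theorems A and B do not involve these choices.

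\subsection{Pleated surfaces}
The first step is to show that $\tau'$ is close to $\tau$.

\begin{thmC}
Let $\beta$ be a $\rho$-equivariant pleated surface realizing $(\tau,\lambda)$, and let $\ep>0$. There is $\delta>0$ with the following property. If a $\rho$-equivariant pleated surface $\beta'$ realizes $(\tau',\nu)$ and $\angle_\tau(\lambda,\nu)<\delta$, then there is a marking-preserving $(1+\ep)$-bilipschitz diffeomorphism $h\colon\tau\to\tau'$ such that $\beta'\circ\td h$ is $\ep$-close to $\beta$, in $C^0$ everywhere and in $C^1$ outside the $\ep$-neighborhood of $\td\lambda\cup\td\nu$.
\end{thmC}

\subsection{Outline of the proofs}
The plan is Baba's. One compares the pleated surfaces of $C$ and $C'$, identifies the two structures outside a thin traintrack, and counts how often each branch winds around a round annulus. Lemma~\ref{l:quasi}, the map $\psi$ of \S\ref{s:stability} and the gluing in Lemma~\ref{l:glue} also come from \cite{Ba1}; we prove them in the form that we need. The two steps that fill most of that paper are done differently.

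\emph{Theorem C.} In \cite[\S5]{Ba1}, the laminations are enlarged to maximal ones, $\psi$ is extended over the ideal triangles to a homeomorphism, and its distortion is bounded from both sides. We leave $\psi$ defined on the leaves only and do not need it to be continuous. We prove just one inequality: $\psi$ hardly increases distances (Proposition~\ref{p:lip}). This is enough, since no change of hyperbolic structure shortens all closed geodesics.

\emph{Theorems A and B.} In \cite[\S\S7.2--7.3]{Ba1}, the branches are straightened stratum by stratum. Their winding is then compared with the transverse measure by the Gauss--Bonnet formula and a case analysis of spherical areas. We use instead that a product of rotations about disjoint geodesics in a thin band is close to a single rotation, \emph{however large the angles are} (Lemma~\ref{l:rot}). So each leaf of a branch develops close to a radial segment whose argument is the transverse measure below that leaf. This gives admissibility and the winding estimate together.

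\section{Conventions and notation}

A tilde denotes a lift, or the full preimage of a set, in the universal cover. A lamination and its support have the same name. Our model of the hyperbolic plane is $H=\{\operatorname{Re}z>0\}\subset\rs$, and isometries onto $H$ preserve orientation.

Hyperbolic structures are represented by metrics on $S$, and $\tau_n\to\tau$ means smooth convergence. Every convergent sequence in Teichm\"uller space has this form after isotopies. In that case each isometry $(\td S,\tau)\to H$ is a smooth limit, on compact sets, of isometries $(\td S,\tau_n)\to H$. Moreover the $\tau_n$-geodesic and the $\tau$-geodesic with given endpoints become uniformly $C^1$-close.

\section{Preliminaries}

\subsection{Laminations and pleated surfaces}
See \cite{CEG}. The space $\GL$ is compact in the Hausdorff topology. If $\lambda_n\to\lambda$, $\nu_n\to\nu$ and $\tau_n\to\tau$, then $\angle_{\tau_n}(\lambda_n,\nu_n)\to0$ exactly when $\lambda\cup\nu$ is a lamination. A geodesic lamination meets a transverse geodesic segment in a set of length zero. It is contained in a maximal lamination, whose complement consists of $4g-4$ ideal triangles.

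A \emph{stratum} of $\td\lambda$ is a leaf or the closure of a complementary component. A \emph{pleated surface realizing $(\tau,\lambda)$} is a map $\beta\colon(\td S,\tau)\to\h^3$ which preserves lengths of paths and embeds each stratum isometrically. In particular it is $1$-Lipschitz. We do not ask that $\beta$ actually bend along every leaf.

We use one fact about Teichm\"uller space.

\begin{theorem}[{Thurston \cite[Theorem 3.1]{Th}}]\label{t:lengths}
If $\length_\sigma(\gamma)\le\length_\tau(\gamma)$ for all $\gamma\in\pi_1(S)$, then the hyperbolic structures $\sigma$ and $\tau$ are isotopic.
\end{theorem}

\subsection{Grafting}\label{s:grafting}
A simple loop $\gamma$ on a projective surface is \emph{admissible} if $\rho(\gamma)$ is loxodromic and a lift of $\gamma$ develops injectively. The loop then also lies on the torus $(\rs\setminus\operatorname{Fix}\rho(\gamma))/\langle\rho(\gamma)\rangle$. To graft along $\gamma$, cut both the surface and the torus along it and insert the resulting cylinder into the surface \cite{Go}.

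\subsection{Thurston coordinates}\label{s:thurston}
We recall the construction of $C\cong(\tau,L)$; see \cite{EM,KT,KP}, or the surveys \cite{Du,Ba3}. There is a marking-preserving \emph{collapsing map} $\kappa\colon C\to\tau$. Over a closed leaf of $L$ it collapses a cylinder, foliated by copies of that leaf, and elsewhere it is one-to-one. The lamination $L$ lifts to the \emph{canonical lamination} on $C$. Its transverse measure has no atoms, since the weight of each closed leaf is spread across the cylinder.

Identify $(\td S,\tau)$ with $H$, and let $\iota$ be the orthogonal projection of $H$ onto the plane in $\h^3$ bounded by $\partial H$. The developing map $f$ and the \emph{bending map} $\beta$ of $C$ are given by
\begin{equation}\label{e:dev}
f(q)=B(q)\big(\td\kappa(q)\big),\qquad \beta(\td\kappa(q))=B(q)\big(\iota\td\kappa(q)\big).
\end{equation}
Here $B\colon\td C\to\PSL$ is constant on each stratum of the canonical lamination, and $B(q_0)^{-1}B(q)$ is a limit of products
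\begin{equation}\label{e:prod}
E_{\ell_1}(t_1)\cdots E_{\ell_k}(t_k).
\end{equation}
In this product, $\ell_1,\dots,\ell_k$ are leaves of $\td L$ met in this order from $\td\kappa(q_0)$ to $\td\kappa(q)$, and $\sum t_j$ is the transverse measure between $q_0$ and $q$. The elliptic element $E_\ell(t)$ fixes the endpoints of $\ell$ and rotates by $t$ in the direction of crossing.

The map $\beta$ is a pleated surface realizing $(\tau,L)$, equivariant under the holonomy. Grafting along a copy of a simple closed geodesic that does not cross $L$ adds $2\pi$ to its weight in $L$. Since $E_\ell(2\pi)=1$, the structures $C$ and $C_0$ have the same bending map, and the same map $f\circ\td\kappa^{-1}$ off $\td L$.

\section{Quasigeodesics on pleated surfaces}

\begin{lemma}\label{l:quasi}
For every $\eta>0$ there is $\delta>0$ with the following property. If $\beta$ realizes $(\tau,\lambda)$ and $\ell\subset\td S$ is a geodesic with $\angle_\tau(\ell,\td\lambda)<\delta$, then
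\[
d(\beta x,\beta y)\ge\tfrac12 d(x,y)-2\qquad(x,y\in\ell),
\]
and $\beta(\ell)$ lies within $\eta$ of the geodesic of $\h^3$ with the same endpoints.
\end{lemma}

\begin{proof}
A segment of $\ell$ of length $2$ either lies in a stratum, or crosses a leaf and stays $O(\delta)$-close to it. In both cases $\beta$ changes distances on the segment by $O(\delta)$. So points of $\ell$ at unit spacing map to the vertices of a broken geodesic with edge lengths near $1$ and exterior angles near $0$. For small $\delta$, the planes bisecting its edges perpendicularly are nested, and consecutive ones are more than $1/2$ apart. Counting the planes between two vertices gives the inequality.

Suppose that the second assertion fails for a sequence $\delta_n\to0$. Move a bad point of each curve to a fixed point of $\h^3$. A subsequence of the curves converges to a geodesic through that point. The curves are uniform quasigeodesics, so their endpoints converge to those of the limit. This is a contradiction.
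\end{proof}

\section{Local stability of pleated surfaces}\label{s:stability}

\subsection{A one-sided estimate}
Fix $D>0$. In this subsection, constants depend only on $D$, $g$ and a lower bound for the injectivity radius of $\tau$. Nothing is assumed about the geometry of $\tau'$.

Let $\nu$ be a geodesic lamination on $\tau$, and let $x,y\in\td\nu$ with $d(x,y)\le D$. A \emph{gap} of $[x,y]$ is the closure of a component of $[x,y]\setminus\td\nu$. It runs from a leaf $\ell_1$ to a leaf $\ell_2$, and its \emph{width} is the distance from its initial point to $\ell_2$. The geometric decay of gaps is well known (compare \cite{Bo}); we need it in the following form.

\begin{lemma}\label{l:gaps}
For small $a>0$, the sum of $\sqrt w$ over the gaps of width $w\le a$ is $O(\sqrt a)$.
\end{lemma}

\begin{proof}
Cut $\tau$ along $\nu$ and double the result. This gives a complete hyperbolic surface of area $8\pi(g-1)$, whose thin part consists of $O(1)$ cusps and collars. Hence two boundary leaves of a complementary region come close only in $O(1)$ spikes and necks. There their distance is comparable to $e^{-s}$ or to a multiple of $\cosh s$, where $s$ is arclength. So, for each large $j$, the boundary points at which this distance lies in $[e^{-j-1},e^{-j}]$ fill $O(1)$ arcs of length $O(1)$. The segment $[x,y]$ meets $O(1)$ lifts of each arc. Thus $O(1)$ gaps have width in that interval, and we sum over $j$.
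\end{proof}

Now let $\beta,\beta'$ be $\rho$-equivariant pleated surfaces realizing $(\tau,\lambda)$ and $(\tau',\nu)$. Suppose that $\angle_\tau(\lambda,\nu)<\delta$, with $\eta$ and $\delta$ as in Lemma~\ref{l:quasi}. For a $\tau$-geodesic leaf $\ell$ of $\td\nu$, let $\ell'$ be the corresponding $\tau'$-geodesic. By equivariance and the compactness of $S$, the maps $\beta$ and $\beta'$ are a bounded distance apart. Hence $\beta'(\ell')$ is the geodesic with the same endpoints as $\beta(\ell)$. For $x\in\ell$, let $\psi(x)\in\ell'$ be the point whose $\beta'$-image is nearest to $\beta(x)$. The map $\psi$ commutes with $\pi_1(S)$, and
\begin{equation}\label{e:psi}
d(\beta'\psi x,\beta x)\le\eta .
\end{equation}
Write $d'$ for the distance in $(\td S,\tau')$.

\begin{proposition}\label{p:lip}
If $\eta$ is small, then for all $x,y\in\td\nu$ with $d(x,y)\le D$,
\[
d'(\psi x,\psi y)\le d(x,y)+O(\eta^{1/4}).
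\]
\end{proposition}

\begin{proof}
Cut $[x,y]$ at the ends of the gaps wider than $\sqrt\eta$. This gives $O(\eta^{-1/2})$ pieces $[u,v]$. If a piece lies in a stratum, then $\psi u$ and $\psi v$ lie in the corresponding stratum, and \eqref{e:psi} gives
\begin{equation}\label{e:wide}
d'(\psi u,\psi v)=d(\beta'\psi u,\beta'\psi v)\le d(u,v)+2\eta .
\end{equation}

Any other piece joins distinct leaves $\ell_u,\ell_v$, and all its gaps have width at most $\sqrt\eta$. Let $\alpha$ be the $\tau'$-geodesic segment that leaves $\psi u$ perpendicularly to $\ell_u'$, on the side of $\ell_v'$, and stops when it meets $\ell'_v$ or reaches length $1$. Up to a set of length zero, $\alpha$ is covered by the bands between $\ell_1'$ and $\ell_2'$, where $\ell_1,\ell_2$ bound a gap of $[u,v]$.

We claim that $\alpha$ spends length $O(\sqrt w)$ in the band of a gap of width $w$. Let $u_1$ be the initial point of the gap. The disjoint geodesics $\ell_1,\ell_2$ stay $O(1)$-close for a distance $\log(1/w)$ on both sides of $u_1$. By Lemma~\ref{l:quasi}, the geodesics $\beta'(\ell_1'),\beta'(\ell_2')$ stay $O(1)$-close for a distance $\frac12\log(1/w)-O(1)$ on both sides of $\beta'\psi u_1$. They are therefore $O(\sqrt w)$-close within distance $D+2$ of $\beta u_1$. Now $\alpha$ enters the band at a point $p\in\ell_1'$ with $d(\beta'p,\beta u_1)\le D+2$. Since $\ell_1'$ and $\ell_2'$ lie in one stratum, on which $\beta'$ is isometric, $p$ is $O(\sqrt w)$-close to $\ell_2'$. The angle between $\alpha$ and $\ell_1'$ is at least the angle of parallelism at distance $1$, because $\ell_1'$ does not cross $\ell_u'$. The claim follows.

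By Lemma~\ref{l:gaps}, the segments $\alpha$ of all the pieces have total length $O(\eta^{1/4})$. In particular each is shorter than $1$, so it ends at a point $q\in\ell_v'$. Then
\[
d'(q,\psi v)=d(\beta'q,\beta'\psi v)\le\length(\alpha)+d(u,v)+2\eta,
\]
and so $d'(\psi u,\psi v)\le d(u,v)+2\eta+2\length(\alpha)$. Adding these inequalities and \eqref{e:wide} over the pieces proves the proposition.
\end{proof}

\subsection{Convergence}
Let $\beta_n,\beta_n'$ be $\rho_n$-equivariant pleated surfaces realizing $(\tau_n,\lambda_n)$ and $(\tau_n',\nu_n)$. Conjugate $\rho_n$ so that the image of a base point under $\beta_n$ does not depend on $n$.

\begin{theorem}\label{t:conv}
Suppose that $\tau_n\to\tau$ and $\angle_{\tau_n}(\lambda_n,\nu_n)\to0$. After passing to a subsequence and isotoping $(\tau_n',\beta_n')$, the following hold: $\tau_n'\to\tau$; the laminations $\lambda_n$ and $\nu_n$ converge to sublaminations of one lamination $\lambda$; and $\beta_n$ and $\beta_n'$ converge locally uniformly to the same map, which is isometric on the strata of $\td\lambda$.
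\end{theorem}

\begin{proof}
A totally geodesic map realizes every lamination. So we may replace an empty lamination by the other one, or both by a closed geodesic, and assume that neither is empty. Pass to a subsequence with $\lambda_n\to\lambda_\infty$, $\nu_n\to\nu_\infty$ and $\beta_n\to\beta$. Then $\lambda=\lambda_\infty\cup\nu_\infty$ is a lamination.

Let $x\in\td\nu_\infty$, choose $x_n\in\td\nu_n$ tending to $x$, and put $x_n'=\psi_n(x_n)$. Proposition~\ref{p:lip} gives
\begin{equation}\label{e:disp}
\limsup_{n}d_n'(x_n',\gamma x_n')\le d(x,\gamma x)\qquad\text{for all }\gamma\in\pi_1(S).
\end{equation}
Apply this to $\gamma^k$, divide by $k$ and let $k\to\infty$. We get $\limsup\length_{\tau_n'}(\gamma)\le\length_\tau(\gamma)$ for all $\gamma$. Hence $(\tau_n')$ is bounded in Teichm\"uller space, and by Theorem~\ref{t:lengths} its only accumulation point is $\tau$. After isotopies, $\tau_n'\to\tau$.

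By \eqref{e:disp} for two noncommuting elements, the sequence $(x_n')$ is bounded. An accumulation point $x'$ satisfies $d(x',\gamma x')\le d(x,\gamma x)$ for all $\gamma$, so it is no farther than $x$ from the axis of any $\gamma\neq 1$. Axes are dense in the space of geodesics, and so $x'=x$. Now \eqref{e:psi} shows that $\beta_n'(x)\to\beta(x)$. Thus a subsequence of $(\beta_n')$ converges to a map $\beta'$ which equals $\beta$ on $\td\nu_\infty$.

Since $\tau_n'\to\tau$, we also have $\angle_{\tau_n'}(\lambda_n,\nu_n)\to0$. Exchanging the roles of the two sequences gives $\beta'=\beta$ on $\td\lambda_\infty$. Both limits are isometric on each complementary region of $\td\lambda$, and they agree on its boundary. So they are equal.
\end{proof}

\begin{proof}[Proof of Theorem C]
Apply Theorem~\ref{t:conv} to a sequence of supposed counterexamples, with $\beta_n=\beta$, and take for $h$ the identity of $S$ after the isotopies. The convergence $\beta_n'\to\beta$ is uniform by equivariance. On a ball where both maps are totally geodesic, $C^0$-convergence implies $C^1$-convergence. So the conclusion holds for large $n$.
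\end{proof}

\section{Projective structures on rectangles and traintracks}\label{s:strips}

A \emph{traintrack} $T$ on $S$ is a finite union of rectangles, its \emph{branches}, which meet only along their vertical edges. A maximal vertical edge is a \emph{switch}. It has one branch on one side and one or two on the other. If there are two, their common corner is a \emph{cusp}. We write $Y$ for the closure of $S\setminus T$.

A lamination is \emph{carried} by $T$ if it lies in the interior of $T$ and its leaves run through the branches from one vertical edge to the other. A carried measured lamination $N$ gives a weight $N(R)$ to each branch $R$. The weights satisfy the \emph{switch conditions}: the two sides of a switch have equal total weight. Conversely, weights in $2\pi\Z_{\ge0}$ satisfying these conditions define a weighted multiloop carried by $T$.

A \emph{strip} is a rectangle of the form
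\[
\{x+iy:\ 0\le x\le a,\ v_-(x)\le y\le v_+(x)\},
\]
where $v_-<v_+$ are smooth. Let $A$ be a \emph{round cylinder}, that is, a set $\{1\le|z|\le e^a\}$ for some M\"obius coordinate $z$ on $\rs$. A rectangle in the universal cover of a projective surface is \emph{supported} on $A$ if $\log(z\circ f)$ maps it homeomorphically onto a strip over $[0,a]$, taking vertical edges to vertical edges. A traintrack is \emph{admissible} if each lifted branch is supported on a round cylinder. Multiloops carried by it are always drawn as graphs over $[0,a]$ in the strips.

Let $X_1,X_2\in\PP_\rho$ have $\rho$-equivariant developing maps $f_1,f_2$. Let $\phi_j\colon S\to X_j$ be marking homeomorphisms with $\phi_j(T)$ admissible. We say that these traintracks \emph{match} if $f_1\td\phi_1=f_2\td\phi_2$ on $\td Y$ and, for each branch $R$ of $\td T$, the rectangles $\td\phi_1(R)$ and $\td\phi_2(R)$ are supported on the same cylinder. The horizontal edges of $R$ lie in $\td Y$. So the two strips can be written with the same $v_-$, and then $v_+$ for $X_2$ minus $v_+$ for $X_1$ is a constant, which we denote by
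\[
(X_2-X_1)(R)\in2\pi\Z .
\]

\begin{lemma}\label{l:glue}
For matching traintracks, the following hold.
\begin{itemize}
\item[(a)] The weights $X_2-X_1$ satisfy the switch conditions.
\item[(b)] If they all vanish, then $X_1=X_2$.
\item[(c)] A weighted multiloop $W$ carried by $\phi_1(T)$ is admissible, and $\Gr_W(X_1)$ has a matching traintrack with $\Gr_W(X_1)-X_1=W$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The two developments of a vertical edge of $R$ are paths in one circle with the same endpoints. They differ by $(X_2-X_1)(R)/2\pi$ full turns, and this number is additive under concatenation.

(b) Over $\td Y$, and over each branch, we have an identification of $\td X_1$ with $\td X_2$ that commutes with the developing maps. These identifications agree on the horizontal edges. Hence they agree on the vertical edges, by uniqueness of path lifting. Together they form an equivariant isomorphism.

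(c) A lift of a loop of $W$ passes through a bi-infinite sequence of branches. Consecutive supporting cylinders lie on opposite sides of a common circle, so the cylinders form a stack with disjoint interiors. The lift crosses each one once, as a graph, and therefore develops injectively. The holonomy of the loop shifts the stack, so it maps a closed round disk into its interior. Thus it is loxodromic, and the stack fills the complement of its fixed points.

Grafting therefore inserts, along each arc of the loop in a branch, a copy of the supporting cylinder slit along that arc. In the logarithmic coordinate this is the region between a graph and its translate by $2\pi i$. So each arc raises $v_+$ by $2\pi$, and nothing changes over $Y$.
\end{proof}

\section{Decomposing projective structures along a traintrack}

\subsection{Thin traintracks}
A traintrack on $\tau$ is \emph{$(\eta,K)$-thin} if, for each lifted branch, some isometry $(\td S,\tau)\to H$ followed by $\log$ takes the branch to a strip with
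\[
K\le a\le3K,\qquad |v_\pm|<\eta,\qquad |v_\pm'|<\eta .
\]
The following construction is standard.

\begin{lemma}\label{l:thin}
Given $\tau$, there is $K>0$ such that every maximal lamination $\lambda$ is carried by an $(\eta,K)$-thin traintrack, for every $\eta>0$.
\end{lemma}

\begin{proof}
Choose a smooth line field near $\lambda$ that is almost orthogonal to $\lambda$. In each complementary triangle choose a closed disk bounded by three arcs. The arcs are to be $C^1$-close to the three sides, and to meet tangentially at three cusps, one far out on the midline of each spike. Let $Y$ be the union of the disks and $T$ the closure of its complement. The line field foliates $T$ by arcs. Their lengths tend to zero as $Y$ exhausts $S\setminus\lambda$, because $\lambda$ is compact and is nowhere dense in each transversal.

Let $r$ be the injectivity radius of $\tau$, and put $K=r/(50g)$. Each of the $12g-12$ cusps may be placed anywhere on a segment of length $r$ of its midline. A ball of radius $2K$ covers length at most $4K$ of that segment. So we can choose the cusps one after another to be more than $2K$ apart. Cut $T$ along a geodesic cross-arc through each cusp, tangent there to the line field. Subdivide the resulting rectangles by further such arcs into branches of length between $K$ and $3K$. To see that a branch is thin, take the common perpendicular of the geodesics containing its vertical edges to be the positive real axis.
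\end{proof}

\subsection{Products of rotations}
Let $E(t)$ be the rotation $z\mapsto e^{it}z$.

\begin{lemma}\label{l:rot}
Let $\eta$ be small, and let $\ell_1,\dots,\ell_k$ be disjoint geodesics in $H$, listed from bottom to top, each with one endpoint in $\{|z|\le\eta\}$ and the other in $\{|z|\ge1/\eta\}$. Then
\[
E_{\ell_1}(t_1)\cdots E_{\ell_k}(t_k)\quad\text{is $O(\eta)$-close to}\quad E(t_1+\dots+t_k),
\]
with a constant independent of $k$ and of the real numbers $t_j$.
\end{lemma}

\begin{proof}
Give $\PSL$ a left-invariant Riemannian metric that is also right-invariant under the compact group $\{E(t)\}$. Write the endpoints of $\ell_j$ as $ip_j$ and $1/(iq_j)$, and put $G_j(z)=(z+ip_j)/(iq_jz+1)$. Then $E_{\ell_j}(t)=G_jE(t)G_j^{-1}$, and the product equals
\[
G_1\,E(t_1)\,(G_1^{-1}G_2)\,E(t_2)\cdots(G_{k-1}^{-1}G_k)\,E(t_k)\,G_k^{-1}.
\]
Delete the factors other than the $E(t_j)$, from right to left. When a factor $G$ is deleted, only a rotation $E(t)$ stands to its right, so the product moves by exactly $d(G,1)$. The total movement is at most
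\[
d(1,G_1)+\sum_j d(G_j,G_{j+1})+d(G_k,1).
\]
Since the geodesics are disjoint, $(p_j)$ and $(q_j)$ are monotone sequences in $[-\eta,\eta]$. So this sum is $O(\eta)$.
\end{proof}

Estimates of this kind, with an error depending on the total angle, appear in \cite{EM,BB}. Regrouping the product by gaps is the device that Bonahon uses to bend along transverse cocycles \cite{Bo}.

\subsection{Matching traintracks}
Let $C_n\cong(\tau_n,L_n)$ and $C_n'\cong(\tau_n',L_n')$ have the same holonomy $\rho_n$. Suppose that $\tau_n\to\tau$ and $\angle_{\tau_n}(L_n,L_n')\to0$. Write $L_n=L_{n,0}+M_n$, and let $C_{n,0}\cong(\tau_n,L_{n,0})$ be the reduced structure. Apply Theorem~\ref{t:conv} to the bending maps, pass to the subsequence that it gives, and enlarge $\lambda$ to a maximal lamination.

\begin{proposition}\label{p:tracks}
Given $K,\ep>0$, let $\eta$ be small enough, and let $T$ be any $(\eta,K)$-thin traintrack on $\tau$ carrying $\lambda$. For large $n$, after isotopies of $\tau_n'$ tending smoothly to the identity, $T$ carries $L_n$ and $L_n'$, and there are pairwise matching admissible traintracks on $C_{n,0}$, $C_n$, $C_n'$ such that
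\begin{itemize}
\item[(a)] each carries the canonical lamination, and is obtained from $\kappa^{-1}(T)$ by sliding the switches by less than $\ep$;
\item[(b)] $C_n'-C_{n,0}$ is $\ep$-close to $L_n'-L_{n,0}$, and $C_n-C_{n,0}=M_n$.
\end{itemize}
\end{proposition}

\begin{proof}
Constants depend only on $K$, and $n$ is large in terms of $T$. The leaves of $L_n$ and $L_n'$ become $C^1$-close to leaves of $\lambda$. So $T$ carries both, with the same weights for each of the metrics $\tau,\tau_n,\tau_n'$.

\emph{Step 1: the complement.} Each component of $\td Y$ is a compact disk in a triangle of $\td S\setminus\td\lambda$. A fixed neighborhood of it misses $\td L_n$ and $\td L_n'$. On this neighborhood, let $e_n$ and $e_n'$ be the maps $f\circ\td\kappa^{-1}$ for $C_n$ and $C_n'$. The map for $C_{n,0}$ is again $e_n$. In \eqref{e:dev}, the M\"obius transformation $B$ is determined there by the bending map. So, by Theorem~\ref{t:conv}, $e_n$ and $e_n'$ converge smoothly to the same embedding $e_\infty$.

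Hence $(e_n')^{-1}\circ e_n$ is defined near the disk and tends smoothly to the identity. Do this for one disk in each $\pi_1(S)$-orbit, and cut off to obtain diffeomorphisms of $S$ tending to the identity. After pulling back $\tau_n'$ by them, we have $e_n'=e_n$ on these disks. By equivariance, $e_n'=e_n$ on $\td Y$.

\emph{Step 2: the horizontal leaves.} Let $X\cong(\sigma,N)$ be any of the three structures, with maps $f$ and $\kappa$. In the strip coordinate of a branch, the leaves of $N$ are disjoint graphs of height and slope $O(\eta)$. Interpolate linearly between consecutive graphs, the horizontal edges included. This extends $N$ to a foliation of $T$ by such graphs; for $C_{n,0}$ we use the foliation of $C_n$. It lifts to a foliation of the traintrack $\kappa^{-1}(T)$ containing the canonical lamination. Each of these \emph{horizontal leaves} lies in a stratum.

Let $R$ be a branch of $\td T$, and let $J\colon(\td S,\tau)\to H$ be the isometry in the definition of thinness. Choose the M\"obius coordinate $z_R$ on $\rs$ in which $e_\infty=J$ near the lower edge of $R$. We make this choice for one branch in each orbit and transport it by $\rho_n$. It does not depend on $X$.

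Let $\ell$ be a horizontal leaf over $R$, prolonged by $K/2$ at both ends (on either side, at a cusp). Let $m(\ell)$ be the transverse measure between the lower edge and $\ell$. Use \eqref{e:dev} with an isometry $(\td S,\sigma)\to H$ close to $J$. On the lower edge, $B$ tends to the identity as $n\to\infty$. The leaves of $\td N$ through $R$ have endpoints $O(\eta)$-close to $0$ and $\infty$. So, by \eqref{e:prod} and Lemma~\ref{l:rot}, the constant value of $B$ on $\ell$ is $O(\eta)$-close to $E(m(\ell))$. Therefore
\begin{equation}\label{e:key}
z_R\circ f|_\ell\quad\text{is $O(\eta)$-close in $C^1$ to}\quad x\mapsto e^{x+i\,m(\ell)},\qquad -\tfrac K2\le x\le a+\tfrac K2 .
\end{equation}
Here $\ell$ is parametrized by $x=\log|J\td\kappa|$, and derivatives at switches are one-sided.

\emph{Step 3: the cylinders.} For each switch $s$ of $\td T$, take a branch $R$ that has $s$ as a vertical edge. Let $b$ be the cusp of $s$, or an endpoint of $s$ if there is no cusp. Let $c_s$ be the circle $\{|z_R|=\text{const}\}$ through $e_n(b)$. Make these choices equivariantly.

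Let $R_1$ be a branch on the other side of $s$. Apply \eqref{e:key} in both coordinates to three well-spaced points of a leaf passing from $R$ to $R_1$. This shows that $z_{R_1}\circ z_R^{-1}$ is $O(\eta)$-close to a map $z\mapsto cz^{\pm1}$ matching the two ends at $s$. Consequently, for every branch $R$, the circles of its two switches are $O(\eta)$-close to $\{|z_R|=1\}$ and $\{|z_R|=e^a\}$. After changing $z_R$ by $O(\eta)$, they bound exactly a cylinder $A_R=\{1\le|z_R|\le e^{a'}\}$ with $a'=a+O(\eta)$, and \eqref{e:key} still holds. This cylinder does not depend on $X$.

\emph{Step 4: the strips.} By \eqref{e:key}, $|z_R\circ f|$ increases strictly along $\ell$. So $f(\ell)$ meets each boundary circle of $A_R$ once, at a point of $\ell$ within $O(\eta)$ of the switch. That point depends continuously on $\ell$. For a leaf through the cusp it is the cusp itself, whichever way the leaf is prolonged. Slide each switch of $\kappa^{-1}(T)$ along the horizontal leaves onto the arc formed by these points. The new traintrack satisfies (a).

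On the new branch, $\log(z_R\circ f)$ maps each horizontal leaf homeomorphically onto a graph over $[0,a']$. The map is locally injective and preserves orientation, so these graphs rise strictly with the leaf. Thus the branch maps homeomorphically onto a strip, and it is supported on $A_R$. Its corners are the points of $\partial\td Y$ near the old corners that $e_n$ sends to the circles $c_s$, so they do not depend on $X$. With Step 1, this shows that the three traintracks match.

Finally, $m(\ell)$ varies continuously from $0$ to $N(R)$. So \eqref{e:key} shows that, for one continuous determination of the logarithm, the graph of every $\ell$ lies at height $m(\ell)+O(\eta)$. Hence
\[
v_+-v_-=N(R)+O(\eta).
\]
Subtracting these equations for the three structures gives (b). The second relation in (b) is exact because both sides take values in $2\pi\Z$.
\end{proof}

\section{The local description of $\PP_\rho$}

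\subsection{Proof of Theorem B}
Suppose that no $\delta$ works. Then there are counterexamples $C_n'$ with $\angle_\tau(L,L_n')\to0$. Apply Lemma~\ref{l:thin} and Proposition~\ref{p:tracks} with $C_n=C$.

Decreasing $\ep$, we may assume that every atom of $L_0$ is less than $2\pi-2\ep$ and that $\ep<1$. The measure of the leaves meeting a ball tends to the atom at its center as the radius tends to zero. By compactness, $L_0(R)<2\pi-\ep$ for all branches $R$ once $\eta$ is small.

For large $n$, put $M'=C_n'-C_0$. These weights are $\ep$-close to $L_n'-L_0$, so they exceed $-2\pi$. They lie in $2\pi\Z$, so they are nonnegative. By Lemma~\ref{l:glue}(a), they define a weighted multiloop. By Lemma~\ref{l:glue}(c),
\[
\Gr_{M'}(C_0)-C_n'=0,\qquad
\Gr_{\hat M}(C)-\Gr_{\hat M'}(C_n')=(\hat M+M)-(\hat M'+M').
\]
Lemma~\ref{l:glue}(b) now gives (i) and (ii) for $C_n'$, a contradiction. \qed

\subsection{Uniformity}\label{s:uniform}
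We used that $C$ is fixed only to show that $M'\ge0$. The rest of the proof is uniform.

\begin{theorem}\label{t:uniform}
Let $\ep>0$, and let $\tau$ range over a compact subset of the moduli space. Allow the weights $M'(R)\in2\pi\Z$ to be negative, and assert the equality in {\rm(i)} only when $M'\ge0$. Then Theorem B holds with one $\delta$ for all such $\tau$ and all $L$.
\end{theorem}

\begin{proof}
Given counterexamples $(C_n,C_n')$ with angles tending to zero, change the marking of each pair and pass to a subsequence so that $\tau_n\to\tau$. Then apply Proposition~\ref{p:tracks} and Lemma~\ref{l:glue} as above.
\end{proof}

If $L_0=\emptyset$ and $\ep<2\pi$, then $M'\ge0$ automatically. This is the case from which Baba recovers Ito's theorem \cite[\S8.2]{Ba1}.

\begin{remark}
The uniform statement \cite[Theorem 8.4]{Ba1} has no proviso on the sign of $M'$, but one is needed. Let $L$ be minimal and filling. The projection of $\PP_\rho$ to $\PML$ is dense \cite[Theorem 1.4]{Ba2}, so there are $C_n'\ne C$ in $\PP_\rho$ with $[L_n']\to[L]$. Then $\tau_n'\to\tau$ and $\angle_{\tau_n'}(L_n',L)\to0$. If (i) held uniformly on thin traintracks, $C$ would be a grafting of the reduced structure of $C_n'$ along a multiloop with weights at most $L(R)+\ep$. As $L$ has no atoms, these weights are less than $2\pi$, so the multiloop is empty. Thus $C$ is the reduced structure of $C_n'$. Since $L$ fills, this forces $C_n'=C$.
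\end{remark}

\subsection{Proof of Theorem A}
We may assume that $\ep<1$. Suppose that $C_n'$ are counterexamples with $L_n'/t_n\to L$, where $t_n>0$. Pass to a subsequence with $t_n\to t\in[0,\infty]$. Every Hausdorff limit of the supports of $L_n'$ contains the support of $L$, so $\angle_\tau(L,L_n')\to0$.

Take $T$ and $M_n'=C_n'-C_0\ge0$ as in the proof of Theorem B, with $T$ so thin that each switch meets the union of the closed leaves of $L$ at most once. On every branch $R$, the weight of $M_n'-M$ lies in $2\pi\Z$ and is $\ep$-close to that of $L_n'-L$. Also $L_n'(R)/t_n\to L(R)$.

If $t\ge1$, then $W=M_n'-M$ is nonnegative for large $n$. Theorem B(ii), with $\hat M=W$ and $\hat M'=\emptyset$, gives $C_n'=\Gr_W(C)$. This is alternative (ii).

If $t<1$, then $0\le M_n'\le M$ for large $n$. The branches met by $M$ form disjoint circuits, one for each of its loops. By the switch conditions, $M_n'$ consists of these loops with smaller or equal weights. Hence $C_n'=\Gr_{M_n'}(C_0)\cong(\tau,L_0+M_n')$. So $L-L_n'=M-M_n'$ is a weighted multiloop, and $C=\Gr_{L-L_n'}(C_n')$. There are only finitely many possibilities for $L_n'$, so $[L_n']=[L]$ for large $n$. This is alternative (i).

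In both cases $C_n'$ is not a counterexample. \qed

\end{document}
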